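\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathbb{M}_1}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Superposition Principles for Stochastic Fokker--Planck\\ and Dean--Kawasaki Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
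\maketitle

\begin{abstract}
By the classic superposition principle, a probability solution of a Fokker--Planck equation with integrable coefficients consists of the marginal laws of a diffusion. For equations with common noise, the corresponding theorem of Lacker, Shkolnikov and Zhang needs a finite moment of order $p>1$ for the coefficients. We prove it for $p=1$, and in fact with no moment condition: integrability along almost every path is enough. The coefficients may be random, discontinuous and degenerate. We then determine all solutions of the Dean--Kawasaki equation with an arbitrary locally integrable interaction and an arbitrary nonvanishing, locally integrable diffusion matrix. The noise parameter must be $1/N$ for an integer $N$, and every solution is the empirical measure of the associated $N$-particle system. Both proofs use measure-valued integrands and Fubini formulas with stochastic kernels.
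\end{abstract}

\noindent{\bf MSC 2020 Classification Numbers:} 60H15, 60G57, 60H05, 35Q84, 82C31

\section{Introduction}

The superposition principle starts from an operator $L=b\cdot\nabla+\frac12a:\nabla^2$ and a weakly continuous curve of probability measures on $\R^d$ which solves $\partial_t\mu=L^*\mu$. It asserts that if
\begin{equation}\label{global}
\int_0^T\int_{\R^d}\big(|b_t|+\tr a_t\big)\,d\mu_t\,dt<\infty,
\end{equation}
then the $\mu_t$ are the marginal laws of a diffusion with generator $L$. See Ambrosio/Gigli/Savar\'e \cite{AGS} for $a=0$, Figalli \cite{Fi} for bounded coefficients and Trevisan \cite{Tr} for the general case. Bogachev/R\"ockner/Shaposhnikov \cite{BRS} weaken \eqref{global} at infinity, and Beznea/C\^impean/R\"ockner \cite{BCR} give recent refinements. No continuity, ellipticity or uniqueness is required.

Less is known when $\mu$ is itself random. There are two basic equations of this kind. The first is the stochastic Fokker--Planck equation
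\begin{equation}\label{sfp}
d\mu_t=L_t^*\mu_t\,dt-\nabla\cdot(\gamma_t\mu_t\,dB_t),\qquad a=\sigma\sigma^\top+\gamma\gamma^\top .
\end{equation}
It is satisfied by the conditional laws of a solution of $dX=b\,dt+\sigma\,dW+\gamma\,dB$ given the common noise, and it is the forward equation of mean field games and mean field control with common noise. The second is the equation of Dean \cite{De} and Kawasaki \cite{Ka},
\begin{equation}\label{dk}
\partial_t\mu=L^*\mu+\nabla\cdot\big(\sqrt{\theta a\mu}\;\zeta\big),
\end{equation}
where $\zeta$ is a space-time white noise. For $\theta=1/N$, it is satisfied by the empirical measure of $N$ interacting diffusions. The superposition problem asks in both cases whether \emph{every} solution comes from particles, under no more than integrability of the coefficients.

For \eqref{sfp}, the most general answer we know is due to Lacker/Shkolnikov/Zhang \cite{LSZ}. They assume that
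\begin{equation}\label{lsz}
E\Big[\int_0^T\int_{\R^d}\big(|b_t|^p+|a_t|^p\big)\,d\mu_t\,dt\Big]<\infty\quad\text{for some }p>1 .
\end{equation}
This excludes $p=1$ and so does not contain the deterministic theorem. The results of Kurtz/Xiong \cite{KX}, Coghi/Gess \cite{CG} and Gess/Gvalani/Konarovskyi \cite{GGK} need regular coefficients. The abstract theory of Kurtz \cite{Ku} represents $\mu$ as a filter, but allows the particle to carry information about the future of the environment.

For \eqref{dk} with $b=0$ and $a$ the identity, Konarovskyi/Lehmann/von Renesse \cite{KLR1} discovered that solutions exist only if $1/\theta$ is an integer, and that they are then empirical measures. This was extended to smooth interactions in \cite{KLR2}, to infinite mass by Konarovskyi/M\"uller \cite{KM}, and to kinetic models by M\"uller/von Renesse/Zimmer \cite{MRZ}. Dello Schiavo/Konarovskyi \cite{DK} prove nonexistence for bounded drifts when the Laplacian is removed. The known proofs of the dichotomy use duality with a deterministic equation, and they remove the interaction by Girsanov's theorem. This does not reach singular forces like that of the Keller--Segel model, nor diffusion matrices which depend on $\mu$.

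To the best of our knowledge, the superposition problem has thus remained open for both equations. We solve it. Theorem \ref{main} shows that for \eqref{sfp}, it is enough that \eqref{global} holds almost surely, and even a local version of \eqref{global} together with a Lyapunov condition will do. Theorem \ref{dkthm} shows that for \eqref{dk} with $a\ne0$, local integrability alone forces $\theta=1/N$ and yields the $N$-particle system. The second result uses the first, in a situation where no moments are available. We consider only continuous noise.

We use the language of Choulli/Schweizer \cite{CS}. To obtain a stochastic Fubini theorem in which integrands $\psi$ are mixed by a predictable kernel $\rho$, they take the measure $\psi\rho$ as the integrand, describe its integral through test functions, and ask only for pathwise integrability of its total variation. Our equations have this form with $\rho=\mu$. Moreover, \eqref{sfp} is linear in the measures $\mu$, $b\mu$, $a\mu$ and $\gamma\mu$, and we can regularise these on a random clock given by their total variations. This is why no moments appear. We also mix the measure-valued semimartingale $\mu$ by the kernel $\mu$ itself. This gives an equation for $\mu\otimes\mu$ whose behaviour near the diagonal replaces the duality used so far for \eqref{dk}.

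Several ingredients are borrowed. The scheme of smoothing, tightness and passage to the limit is that of \cite{Fi,Tr,LSZ}. Lemma \ref{uniq} is a periodic version of the energy estimates of Krylov/Rozovskii \cite{KR} and Kurtz/Xiong \cite{KX}. Ethier/Kurtz \cite{EK} use test functions concentrated near the diagonal to detect atoms of Fleming--Viot processes, and \cite{GGK} uses tensor powers of $\mu$ to show that atomic initial data stay atomic.

Section 2 fixes the setting, and Section 3 provides two Fubini formulas and a uniqueness lemma. Section 4 proves the superposition principle for \eqref{sfp}, and Section 5 deals with \eqref{dk}. Section 6 compares our theorem with the earlier ones and derives a mimicking theorem. Section 7 treats the Keller--Segel interaction.

\section{Preliminaries}

\subsection{Notation}

Fix $T\in(0,\infty)$ and a probability space $(\Omega,\F_T,P)$ with a filtration $\mathbb F=(\F_t)_{0\le t\le T}$ which is right-continuous and complete. We write $\cP$ for the predictable $\sigma$-field, and ``a.e.'' refers to $P\otimes dt$. We set $\D:=C_c^\infty(\R^d)$ and denote by $\M$ the probability measures on $\R^d$ with the weak topology. Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, and $m(f):=\int f\,dm$.

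A \emph{coefficient} is a $\cP\otimes\mathcal B(\R^d)$-measurable function $\psi_t(x)=\psi(\omega,t,x)$ with values in a separable Hilbert space. A continuous adapted $\M$-valued process $\mu$ is a predictable kernel, so that $\mu_t(\psi_t)$ is predictable. Any Borel function $\psi(t,x,\mu_t)$ defines a coefficient. Nonlinear equations are therefore included in what follows.

\subsection{Extensions}

An \emph{extension} is a product $\Omega\times\Omega'$ with a probability $\tP$ whose first marginal is $P$, and with a right-continuous complete filtration $\mathbb G=(\G_t)$ such that $\F_t\subseteq\G_t$. It is \emph{immersed} if
\[
\tE[\eta\,|\,\F_T]=\tE[\eta\,|\,\F_t]\quad\text{for all $t$ and all bounded $\G_t$-measurable }\eta .
\]
Equivalently, all $\mathbb F$-martingales are $\mathbb G$-martingales. In particular, $\mathbb F$-Brownian motions are then $\mathbb G$-Brownian motions. A \emph{private} Brownian motion is a $\mathbb G$-adapted process which is a Brownian motion for the filtration $(\G_t\vee\F_T)$. Both properties are preserved when a raw filtration is replaced by its usual augmentation.

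Let $X$ be continuous and adapted on an immersed extension. Its \emph{conditional law process} $\nu$ consists of the marginals of a regular conditional law of the path $X$ given $\F_T$. It is continuous, and it is $\mathbb F$-adapted by immersion.

We use the following compactness theorem of Jacod/M\'emin \cite{JM}. Let $\mathsf E$ be Polish, and let $P^n$ be probabilities on $\Omega\times\mathsf E$ with first marginal $P$ and tight second marginals. Then a subsequence converges \emph{stably} to a probability $\tP$. This means that $\int\Phi\,dP^n\to\int\Phi\,d\tP$ for every bounded measurable $\Phi$ which is continuous in its second argument.

\subsection{The stochastic Fokker--Planck equation}

Let $B=(B^k)_{k\in I}$ be an at most countable family of independent $\mathbb F$-Brownian motions. Let $b$, $\sigma$, $\gamma$ be coefficients with values in $\R^d$, in $\R^{d\times d}$ and in the Hilbert--Schmidt operators from $\ell^2(I)$ to $\R^d$. Put
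\[
S:=(\sigma,\gamma),\qquad a:=SS^\top,\qquad L_tf:=b_t\cdot\nabla f+\tfrac12a_t:\nabla^2f .
\]

\begin{definition}
A \emph{solution of \eqref{sfp}} is a continuous adapted $\M$-valued process $\mu$ such that
\begin{equation}\label{local}
\int_0^T\mu_t\big(1_K(|b_t|+\tr a_t)\big)\,dt<\infty\quad\text{a.s., for each compact }K,
\end{equation}
and such that for each $f\in\D$,
\begin{equation}\label{weak}
\mu_t(f)=\mu_0(f)+\int_0^t\mu_s(L_sf)\,ds+\int_0^t\mu_s(\nabla f^\top\gamma_s)\,dB_s .
\end{equation}
\end{definition}

The last term is the integral of the measure-valued integrand $\gamma\mu$, tested with $\nabla f$. The variation of $\gamma_t\mu_t$ on $K$ is at most $\mu_t(1_K\tr a_t)^{1/2}$, so \eqref{local} gives on each compact set the pathwise integrability used in \cite{CS}. If \eqref{global} holds a.s., then a cutoff and dominated convergence extend \eqref{weak} to all smooth $f$ which are bounded together with their first two derivatives.

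\section{Calculus with stochastic kernels}

Our state space is not compact and our noise may be infinite-dimensional. We therefore prove directly the two Fubini formulas that we need.

\subsection{Mixing by a conditional law}

\begin{lemma}\label{fub}
Consider an immersed extension with a private Brownian motion $W$. For a $\mathbb G$-predictable $H\in L^1(\tP\otimes dt)$, let $\bar H$ be its conditional expectation given $\cP$. Then $\tE[\int_0^tH\,ds\,|\,\F_T]=\int_0^t\bar H\,ds$. If $H\in L^2(\tP\otimes dt)$ has the appropriate dimension, then
\[
\tE\Big[\int_0^tH\,dB\,\Big|\,\F_T\Big]=\int_0^t\bar H\,dB,\qquad \tE\Big[\int_0^tH\,dW\,\Big|\,\F_T\Big]=0 .
\]
If $H_t=\psi_t(X_t)$ for a coefficient $\psi$ and a process $X$ with conditional law process $\nu$, then $\bar H_t=\nu_t(\psi_t)$.
\end{lemma}

\begin{proof}
The identities are linear in $H$ and continuous for the $L^1$- and $L^2$-norm, respectively. So we may take $H=\eta1_{(r,s]}$, where $\eta$ is bounded, $\G_r$-measurable and has one nonzero coordinate. The conditional expectation of $H$ given $\F_T\otimes\mathcal B([0,T])$ is $\tE[\eta|\F_T]1_{(r,s]}$. By immersion this is $\mathbb F$-predictable, hence equal to $\bar H$. The identities now follow because $B$ is $\F_T$-measurable and the increments of $W$ after $r$ are independent of $\G_r\vee\F_T$. Finally, $\nu_t(\psi_t)$ is the conditional expectation of $\psi_t(X_t)$ given $\F_T\otimes\mathcal B([0,T])$, and it is predictable.
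\end{proof}

\begin{corollary}\label{easy}
In the setting of Lemma \ref{fub}, suppose that $X$ solves
\begin{equation}\label{sde}
dX_t=b_t(X_t)\,dt+\sigma_t(X_t)\,dW_t+\gamma_t(X_t)\,dB_t
\end{equation}
and that its conditional law process $\nu$ satisfies \eqref{local}. Then $\nu$ solves \eqref{sfp}.
\end{corollary}

\begin{proof}
Take $f\in\D$ with support $K$. Stop when $\int\nu_t(1_K(|b_t|+\tr a_t))\,dt$ reaches a level $M$; this is an $\mathbb F$-stopping time. Apply Lemma \ref{fub} to the stopped It\^o formula for $f(X)$, and let $M\to\infty$.
\end{proof}

\subsection{Mixing a measure-valued semimartingale by itself}

The next definition covers the noise in \eqref{dk} and allows a very general drift.

\begin{definition}\label{char}
Let $\cL_t(\omega)$ be a linear functional on $\D$, and let $q_t(\omega,dx)$ be a locally finite measure with values in the symmetric nonnegative matrices, such that $\cL f$ and $q(f)$ are predictable for $f\in\D$. Suppose that for each compact $K$, there is a process $r^K$ with $\int_0^Tr^K_t\,dt<\infty$ a.s.\ and, a.e.,
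\[
\tr q_t(K)\le r_t^K,\qquad|\cL_tf|\le r_t^K\|f\|_{C^2}\quad\text{for all $f\in\D$ supported in }K .
\]
Put $Q_t(f,g):=\sum_{i,j}\int\partial_if\,\partial_jg\,dq^{ij}_t$. A continuous adapted $\M$-valued process $\mu$ has \emph{characteristics} $(\cL,q)$ if for each $f\in\D$,
\[
M^f:=\mu(f)-\mu_0(f)-\int\cL_tf\,dt\quad\text{is a local martingale with}\quad\langle M^f\rangle=\int Q_t(f,f)\,dt .
\]
\end{definition}

The following lemma gives a meaning to the mixture of the martingales $M^{F(\cdot,y)}$ by the kernel $\mu_t(dy)$.

\begin{lemma}\label{two}
Let $\mu$ have characteristics $(\cL,q)$. For a symmetric $F\in C_c^\infty(\R^d\times\R^d)$, put $F_t(x):=\int F(x,y)\,\mu_t(dy)$. Then
\[
U^F_t:=\mu_t(F_t)-\mu_0(F_0)-2\int_0^t\cL_sF_s\,ds-\int_0^t\sum_{i,j}\int(\partial_{x_i}\partial_{y_j}F)(x,x)\,q_s^{ij}(dx)\,ds
\]
is a continuous local martingale with $\langle U^F\rangle=4\int Q_s(F_s,F_s)\,ds$.
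\end{lemma}

\begin{proof}
Suppose first that $F=\sum_kc_kf_k\otimes f_k$ is a finite sum with $c_k\in\R$ and $f_k\in\D$. It\^o's formula for the squares $\mu(f_k)^2$ gives $U^F=2\sum_kc_k\int\mu(f_k)\,dM^{f_k}$. This has the stated bracket because $F_s=\sum_kc_k\mu_s(f_k)f_k$.

A general $F$ is a $C^2$-limit of such sums $F^n$ with supports in a fixed compact set. To see this, expand $F$ in a Fourier series on a large cube, multiply the partial sums by a product cutoff, symmetrise and polarise. By the bounds in Definition \ref{char}, the processes $U^{F^n}$ and $(U^{F^n})^2-4\int Q_s(F^n_s,F^n_s)\,ds$ converge a.s.\ uniformly to the corresponding processes for $F$. Such limits of continuous local martingales are continuous local martingales.
\end{proof}

\subsection{Smooth periodic coefficients}

Fix $n\in\mathbb N$. We call a function on $\R^d$ \emph{periodic} if it is invariant under $(2\pi n\Z)^d$. The periodic exponentials are $e_\xi(x):=e^{i\xi\cdot x}$ with $\xi\in n^{-1}\Z^d$. Frequencies in this subsection run through this lattice.

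\begin{lemma}\label{uniq}
Let $\kappa\ge0$ be predictable with $\int_0^T\kappa_t\,dt<\infty$ a.s. Suppose that $b$ and $S$ are smooth and periodic in $x$, and that there are constants $C_l$ with
\begin{equation}\label{smooth}
|\nabla^lb_t(x)|+|\nabla^lS_t(x)|^2\le C_l\,\kappa_t\quad\text{for all }l\ge0 .
\end{equation}
Let $\nu,\nu'$ be continuous adapted $\M$-valued processes which satisfy \eqref{weak} for all $f=e_\xi$. If $\nu_0=\nu_0'$, then a.s., $\nu_t$ and $\nu'_t$ agree for all $t$ on all nonnegative periodic Borel functions.
\end{lemma}

\begin{proof}
1) Put $m:=\nu-\nu'$, $\hat m(\xi):=m(e_\xi)$ and
\[
w(\xi):=(1+|\xi|^2)^{-d-2},\qquad\|m\|^2:=\sum_\xi w(\xi)|\hat m(\xi)|^2 .
\]
By It\^o's formula, $|\hat m(\xi)|^2$ has the drift $2\,\mathrm{Re}\big(m(Le_\xi)\overline{\hat m(\xi)}\big)+|m(e_\xi\gamma^\top\xi)|^2$. Replacing $\gamma$ by $S$ in the last term can only increase this expression, and turns it into
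\[
D(\xi):=\iint\Big(i\xi\cdot\big(b(x)-b(y)\big)-\tfrac12\big|\big(S(x)-S(y)\big)^\top\xi\big|^2\Big)e_\xi(x-y)\,m(dx)\,m(dy).
\]
The drift of $|\hat m(\xi)|^2$ is $O(\kappa(1+|\xi|^2))$, and its $dB$-integrand is $O(\kappa^{1/2}|\xi|)$. So we may sum with the weights $w$. Hence $\|m\|^2$ is a continuous semimartingale with drift at most $\sum_\xi w(\xi)D(\xi)$.

2) We claim that $\sum_\xi w(\xi)D(\xi)\le C\kappa\|m\|^2$. Write $E_p(x,y):=e_p(x)-e_p(y)$ and $\Delta_pu(\xi):=u(\xi)-u(\xi+p)$. For a summable $u$, shifting the index gives
\begin{align*}
\sum_\xi u(\xi)\iint E_p\,e_\xi(x-y)\,m(dx)\,m(dy)&=\sum_\xi\Delta_pu(\xi)\,\hat m(\xi+p)\,\overline{\hat m(\xi)},\\
\sum_\xi u(\xi)\iint E_pE_{p'}\,e_\xi(x-y)\,m(dx)\,m(dy)&=\sum_\xi\Delta_p\Delta_{p'}u(\xi)\,\hat m(\xi+p+p')\,\overline{\hat m(\xi)} .
\end{align*}
We use the first line with $u=\xi_jw$, for which $|\nabla u|\le Cw$ on $\R^d$. We use the second with $u=\xi_j\xi_kw$, for which $|\nabla^2u|\le Cw$. Since $w(z)\le C(1+|z-z'|)^{2d+4}w(z')$ for all $z,z'\in\R^d$, we get in the second case
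\[
|\Delta_p\Delta_{p'}u(\xi)|\le C(1+|p|+|p'|)^{2d+6}\sqrt{w(\xi)\,w(\xi+p+p')} .
\]
In the first case, $|\Delta_pu(\xi)|$ has the same bound with $p'=0$. By Cauchy--Schwarz, both lines are therefore at most $C(1+|p|+|p'|)^{2d+6}\|m\|^2$ in absolute value. By \eqref{smooth}, the Fourier coefficients of $b$ and $S$ are $O(\kappa(1+|p|)^{-l})$ and $O(\kappa^{1/2}(1+|p|)^{-l})$ for every $l$. Expanding $b$ and $S$ in $D(\xi)$ proves the claim.

3) By 1) and 2), $\exp(-C\int\kappa\,dt)\|m\|^2$ is a nonnegative local supermartingale which starts at $0$. So it vanishes, and the images of $\nu_t$ and $\nu_t'$ on the torus have the same Fourier coefficients.
\end{proof}

\section{A stochastic superposition principle}

We can now prove the converse of Corollary \ref{easy}. To prevent mass from passing through infinity, we assume that there is a smooth $V:\R^d\to[0,\infty)$ with $V(x)\to\infty$ as $|x|\to\infty$ and
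\begin{equation}\label{lyap}
\int_0^T\mu_t\big(|L_tV|+\nabla V^\top a_t\nabla V\big)\,dt<\infty\quad\text{a.s.}
\end{equation}
If \eqref{global} holds a.s., then so does \eqref{lyap} with $V=\log(1+|x|^2)$.

\begin{theorem}\label{main}
Let $\mu$ be a solution of \eqref{sfp} which satisfies \eqref{lyap}. Then there is an immersed extension with a private Brownian motion $W$ and a continuous adapted solution $X$ of \eqref{sde} whose conditional law process is $\mu$. In particular,
\[
\mu_t=\mathrm{Law}(X_t\,|\,\F_T)=\mathrm{Law}(X_t\,|\,\F_t)\quad\text{a.s., for all }t\in[0,T].
\]
\end{theorem}

\begin{proof}
We may assume that $\sigma$ is symmetric and nonnegative. Indeed, write $\sigma=(\sigma\sigma^\top)^{1/2}O$ with a coefficient $O$ whose values are orthogonal matrices. If $W'$ works for $(\sigma\sigma^\top)^{1/2}$, then $W:=\int O(X)^\top dW'$ works for $\sigma$, and $W$ is private by L\'evy's theorem.

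In 1)--5), we assume that \eqref{global} holds a.s. After setting the coefficients to $0$ on a predictable $P\otimes dt$-nullset, the processes
\[
\kappa_t:=1+\mu_t(|b_t|+\tr a_t),\qquad A_t:=\int_0^t\kappa_s\,ds
\]
are finite everywhere. Put $\tau_M:=\inf\{t:A_t\ge M\}\wedge T$, so that $P[\tau_M=T]\to1$.

1) \emph{Smoothing.} Fix $n$, put $v_t:=(1+A_t)/n$, and let $\mu_t^n$ be the convolution of $\mu_t$ with the normal law $\mathcal N(0,v_t\mathrm{Id})$. Let $G_v$ be the sum of the translates by $(2\pi n\Z)^d$ of the density of $\mathcal N(0,v\,\mathrm{Id})$. For a coefficient $g$, define the periodic coefficient
\[
(\Pi_ng)_t(x):=\frac{\int G_{v_t}(x-y)\,g_t(y)\,\mu_t(dy)}{\int G_{v_t}(x-y)\,\mu_t(dy)} .
\]
Because $v_t\ge1/n$, the function $G_{v_t}$ is an average of translates of $G_{1/n}$. It is thus bounded away from $0$ and has bounded derivatives, uniformly in $(\omega,t)$. This gives $|\nabla^l\Pi_ng|\le C_{n,l}\,\mu_t(|g_t|)$. Set
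\[
b^n:=\Pi_nb,\quad\gamma^n:=\Pi_n\gamma,\quad a^n:=\Pi_na+\frac\kappa n\mathrm{Id},\quad\sigma^n:=\big(a^n-\gamma^n(\gamma^n)^\top\big)^{1/2}.
\]
By Jensen's inequality, $\kappa^{-1}(a^n-\gamma^n(\gamma^n)^\top)\ge n^{-1}\mathrm{Id}$. This matrix and its derivatives are bounded, since $\mu_t(|\gamma_t|)^2\le\kappa_t$. Hence $b^n$ and $(\sigma^n,\gamma^n)$ satisfy \eqref{smooth}, with constants depending on $n$. For $\xi\in n^{-1}\Z^d$, we have
\[
\mu_t^n(e_\xi\,\Pi_ng)=e^{-v_t|\xi|^2/2}\mu_t(e_\xi\,g).
\]
As $dv_t=\kappa_t\,dt/n$, the product rule and \eqref{weak} for $\mu$ show that $\mu^n$ satisfies \eqref{weak} for $f=e_\xi$, with the coefficients $b^n,\sigma^n,\gamma^n$.

Take the product of $\Omega$ with a space carrying a Brownian motion $W$ and an independent uniform variable which is known at time $0$. This extension is immersed, and $W$ is private. Use the uniform variable to construct $X_0^n$ with conditional law $\mu^n_0$. By \eqref{smooth} and Picard iteration up to each $\tau_M$, the equation \eqref{sde} with the coefficients $b^n,\sigma^n,\gamma^n$ has a solution $X^n$ starting from $X_0^n$. By Corollary \ref{easy} and Lemma \ref{uniq},
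\begin{equation}\label{marg}
\text{the conditional law process of $X^n$ agrees with $\mu^n$ on periodic functions.}
\end{equation}

2) \emph{Convergence of the coefficients.} Fix $M$ and write $\tau:=\tau_M$. On $\cP\otimes\mathcal B(\R^{2d})$, consider the finite measure
\[
\Lambda:=1_{\{t\le\tau\}}\,P(d\omega)\,dt\,\mu_t(dy)\,\mathcal N(0,\mathrm{Id})(dz),
\]
with $L^p$-norms $\|\cdot\|_p$, and put $y_n:=y+\sqrt{(1+A_t)/n}\,z$. For a periodic coefficient $\phi\ge0$, \eqref{marg} gives
\begin{equation}\label{occ}
E\Big[\int_0^\tau\phi_t(X_t^n)\,dt\Big]=\int\phi_t(y_n)\,d\Lambda .
\end{equation}
Moreover, $(\Pi_ng)(y_n)$ is the conditional expectation under $\Lambda$ of $g(y)$, given $(\omega,t)$ and the class of $y_n$ modulo $(2\pi n\Z)^d$.

Call a coefficient \emph{elementary} if it is a finite sum of terms $\eta1_{(r,s]}(t)f(x)$, where $f\in\D$ and $\eta$ is bounded, $\F_r$-measurable and has one nonzero coordinate. For $p\in\{1,2\}$, these are dense among the coefficients with $\|g(y)\|_p<\infty$. For elementary $g$, let $g^{[n]}$ be the periodic coefficient which equals $g$ on $[-\pi n,\pi n)^d$. Then $g^{[n]}(y_n)\to g(y)$ boundedly, and so
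\[
\|(\Pi_ng)(y_n)-g(y)\|_p\le2\|g^{[n]}(y_n)-g(y)\|_p\longrightarrow0 .
\]
Conditional expectations are contractions, so the left-hand side tends to $0$ whenever $\|g(y)\|_p<\infty$. Since $\kappa\in L^1(\Lambda)$, we obtain
\begin{equation}\label{conv}
(b^n,a^n)(y_n)\to(b,a)(y)\ \text{ in }L^1(\Lambda),\qquad(\sigma^n,\gamma^n)(y_n)\to(\sigma,\gamma)(y)\ \text{ in }L^2(\Lambda).
\end{equation}
For $\sigma^n$, this uses the Powers--St\o rmer inequality $|c^{1/2}-\tilde c^{1/2}|^2\le\sqrt d\,|c-\tilde c|$ for nonnegative matrices.

3) \emph{Tightness.} Put $h^n:=|b^n|+\tr a^n$. On $\{\tau=T\}$, we have for all $s<t$ and $\lambda>0$ that
\[
\int_s^th^n_r(X_r^n)\,dr\le\lambda(t-s)+\int_0^\tau\big(h^n_r(X^n_r)-\lambda\big)^+dr .
\]
By \eqref{conv}, the $h^n(y_n)$ are uniformly integrable. So by \eqref{occ}, the expectation of the last term tends to $0$ as $\lambda\to\infty$, uniformly in $n$. As $M$ is arbitrary, the processes $\int h^n(X^n)\,dt$ are tight in $C([0,T])$. Their increments dominate those of the drift of $X^n$ and of the brackets of its coordinates. Writing the martingale parts as time-changed Brownian motions, and noting that the $X_0^n$ converge in law, we see that $(X^n)$ is tight.

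4) \emph{The limit.} Along a subsequence, the laws $P^n$ of $(\omega,X^n,W)$ on $\Omega\times C([0,T];\R^{2d})$ converge stably to some $\tP$. Let $(X,W)$ be the coordinate process, and let $\mathbb G$ be the usual augmentation of the filtration generated by $\mathbb F$, $X$ and $W$. Let $\eta$ be bounded and $\F_T$-measurable, and let $\Phi$ be a bounded continuous function of the path of $(X,W)$ up to time $s$. For $t>s$ and $u\in\R^d$, the random variables
\[
\big(\eta-E[\eta\,|\,\F_s]\big)\Phi\qquad\text{and}\qquad\eta\,\Phi\,\big(e^{iu\cdot(W_t-W_s)}-e^{-|u|^2(t-s)/2}\big)
\]
have mean $0$ under each $P^n$, hence under $\tP$. So the extension is immersed and $W$ is private. For $f\in\D$, \eqref{marg} gives $E[\eta f^{[n]}(X_t^n)]=E[\eta\,\mu^n_t(f^{[n]})]\to E[\eta\,\mu_t(f)]$. By tightness, $f^{[n]}(X_t^n)=f(X_t^n)$ with probability tending to $1$. Thus $\tE[\eta f(X_t)]=E[\eta\,\mu_t(f)]$, and $\mu$ is the conditional law process of $X$.

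5) \emph{The equation.} Fix $M$, $t$ and $\delta>0$. Choose elementary $\tilde b,\tilde\sigma,\tilde\gamma$ with
\[
\|(b-\tilde b)(y)\|_1+\|(\sigma-\tilde\sigma)(y)\|_2+\|(\gamma-\tilde\gamma)(y)\|_2\le\delta .
\]
Under each $P^n$ and under $\tP$, put
\[
Z:=X_{t\wedge\tau}-X_0-\int_0^{t\wedge\tau}\big(\tilde b_s(X_s)\,ds+\tilde\sigma_s(X_s)\,dW_s+\tilde\gamma_s(X_s)\,dB_s\big).
\]
Under $P^n$, replacing $\tilde b,\tilde\sigma,\tilde\gamma$ by $\tilde b^{[n]},\tilde\sigma^{[n]},\tilde\gamma^{[n]}$ changes $Z$ only on $\{\sup_s|X_s|\ge\pi n\}$, whose probability tends to $0$. By the equation for $X^n$, the It\^o isometry and \eqref{occ}, the modified variable has $L^1$-norm at most
\[
\|(b^n-\tilde b^{[n]})(y_n)\|_1+\|(\sigma^n-\tilde\sigma^{[n]})(y_n)\|_2+\|(\gamma^n-\tilde\gamma^{[n]})(y_n)\|_2 .
\]
So \eqref{conv} yields $\limsup_nE^n[1\wedge|Z|]\le\delta$.

Define $Z^k$ like $Z$, with $X_{\lfloor ks\rfloor/k}$ in place of $X_s$ in the integrands. The integrals in $Z^k$ are finite sums. Hence $Z^k$ is measurable in $\omega$ and continuous in $(X,W)$, and $E^n[1\wedge|Z^k|]\to\tE[1\wedge|Z^k|]$. Elementary coefficients are bounded and Lipschitz in $x$, so that
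\[
E^n\big[|Z-Z^k|^2\big]\le C\,E^n\Big[1\wedge\sup_{|r-s|\le1/k}|X_r-X_s|^2\Big].
\]
By tightness, this tends to $0$ as $k\to\infty$, uniformly in $n$. The same estimate holds under $\tP$. Therefore $\tE[1\wedge|Z|]\le\delta$. By 4), replacing $\tilde b,\tilde\sigma,\tilde\gamma$ by $b,\sigma,\gamma$ changes $Z$ by at most $\delta$ in $L^1(\tP)$. Letting $\delta\to0$ and then $M\to\infty$ gives \eqref{sde}.

6) \emph{The general case.} Now assume only \eqref{local} and \eqref{lyap}. Let $\vartheta$ be smooth on $\R$, positive on $(-1,1)$ and zero elsewhere. For $k\ge0$, the map $\Theta_k(x):=\vartheta(V(x)-k)\,x$ has compact support, so
\[
Y_k:=\int_0^T\mu_t(|L_t\Theta_k|)\,dt+\Big(\int_0^T\mu_t\big(|\nabla\Theta_k\,S_t|^2\big)\,dt\Big)^{1/2}<\infty\quad\text{a.s.}
\]
Choose $c_k>0$ with $P[c_kY_k>2^{-k}]\le2^{-k}$. Then $\sum_{k\ge0}c_kY_k<\infty$ a.s. Put $c_k:=1$ for $k<0$ and
\[
\varrho:=\sum_{k\in\Z}c_k\vartheta(\cdot-k)>0,\qquad\Theta(x):=\big(\varrho(V(x))\,x,\;V(x)\big),\qquad\Psi(x',r):=x'/\varrho(r).
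\]
The maps $\Theta:\R^d\to\R^{d+1}$ and $\Psi:\R^{d+1}\to\R^d$ are smooth, $\Theta$ is proper, and $\Psi\circ\Theta$ is the identity. On $\R^{d+1}$, take the coefficients $(L\Theta)\circ\Psi$, $(\nabla\Theta\,\sigma)\circ\Psi$ and $(\nabla\Theta\,\gamma)\circ\Psi$, where the second is completed by a zero column. Their generator $L'$ satisfies $(L'F)\circ\Theta=L(F\circ\Theta)$ for smooth $F$. If $F$ has compact support, so has $F\circ\Theta$. Thus $\mu\circ\Theta^{-1}$ solves the equation with these coefficients. It satisfies \eqref{global} a.s., by \eqref{lyap} and the choice of the $c_k$.

Let $X'$ be the process given by the case already proved. Being continuous, it stays in the closed set $\Theta(\R^d)$, which carries all its marginals. So $X:=\Psi(X')$ satisfies $X'=\Theta(X)$ and has the conditional law process $\mu$. It\^o's formula for $\Psi(X')$ gives \eqref{sde}, because $\Psi\circ\Theta$ is the identity.
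\end{proof}

\begin{remark}
Some condition at infinity is needed even without noise. For $d=1$, $a=0$ and $b(x)=1+x^2$, the Cauchy distribution is a stationary solution which satisfies \eqref{local}. But a positive fraction of the trajectories explode before time $T$.
\end{remark}

\section{An application to the Dean--Kawasaki equation}

We first show that white conservative noise is determined by the second-order part of the drift and by the atoms of the solution. Call a linear functional $R$ on $\D$ \emph{of lower order} if $Rf_k\to0$ whenever the $f_k$ have a common compact support, are bounded in $C^2$ and tend to $0$ in $C^1$. The main example is $Rf=\mu_t(b_t\cdot\nabla f)$ with $b_t$ locally $\mu_t$-integrable. Another one appears in Section 7.

\begin{proposition}\label{rigid}
Let $\mu$ have characteristics $(\cL,q)$. Suppose that a.e.,
\[
\cL_tf=\tfrac12\int\nabla^2f:\alpha_t(dx)+R_tf\quad\text{for all }f\in\D,
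\]
where $\alpha_t$ is a locally finite measure with values in the symmetric matrices and $R_t$ is of lower order. Then a.s., for almost all $t$,
\begin{equation}\label{identity}
q_t(dx)=\mu_t(\{x\})\,\alpha_t(dx).
\end{equation}
\end{proposition}

\begin{proof}
Fix $g\in\D$ and a symmetric matrix $J$. Choose an even $\psi\in\D$ with $\psi(z)=\frac12z^\top Jz$ near $0$. We apply Lemma \ref{two} to
\[
F^\varepsilon(x,y):=\varepsilon^2\,\psi\Big(\frac{x-y}\varepsilon\Big)\,g\Big(\frac{x+y}2\Big),\qquad0<\varepsilon\le1 .
\]
These functions are symmetric, have a common compact support, are bounded in $C^2$, and satisfy $\|F^\varepsilon\|_{C^1}\le C\varepsilon$. Moreover,
\[
(\partial_{x_i}\partial_{y_j}F^\varepsilon)(x,x)=-g(x)J_{ij},\qquad\lim_{\varepsilon\to0}\nabla^2_xF^\varepsilon(x,y)=g(x)\,J\,1_{\{x=y\}} .
\]
Hence $\|F_s^\varepsilon\|_{C^1}\le C\varepsilon$, and $\nabla^2F^\varepsilon_s(x)\to g(x)\mu_s(\{x\})J$ boundedly. The first fact gives $\mu_s(F_s^\varepsilon)\to0$, $R_sF^\varepsilon_s\to0$ and $\langle U^{F^\varepsilon}\rangle_T\to0$, so that $U^{F^\varepsilon}_t\to0$ in probability. Since $|\cL_sF^\varepsilon_s|\le Cr^K_s$ for a fixed compact $K$, dominated convergence in the definition of $U^{F^\varepsilon}_t$ yields
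\[
\int_0^t\int g(x)\,J:\big(q_s(dx)-\mu_s(\{x\})\,\alpha_s(dx)\big)\,ds=0\quad\text{a.s.}
\]
Letting $t$, $g$ and $J$ run through countable dense families proves \eqref{identity}.
\end{proof}

Now fix $\theta>0$ and a coefficient $a$ whose values are symmetric nonnegative matrices different from the zero matrix. They need not be invertible, so kinetic models are included. As in \cite{KLR1,KLR2}, we read \eqref{dk} as a martingale problem. A \emph{solution of the Dean--Kawasaki equation with interaction $R$} is a process $\mu$ with the characteristics
\begin{equation}\label{dkchar}
\cL_tf=\tfrac12\mu_t(a_t:\nabla^2f)+R_tf,\qquad q_t=\theta\,a_t\mu_t,
\end{equation}
where $R_t$ is a.e.\ of lower order. Equation \eqref{dk} is the case $R_tf=\mu_t(b_t\cdot\nabla f)$. The bounds in Definition \ref{char} then follow from \eqref{local}.

\begin{theorem}\label{dkthm}
Let $\mu$ be a solution of the Dean--Kawasaki equation with interaction $R$.

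1) The number $N:=1/\theta$ is an integer. Almost surely, $\mu_t$ is an empirical measure of $N$ points for all $t\in[0,T]$, and these points are distinct for almost all $t$.

2) Suppose that $R_tf=\mu_t(b_t\cdot\nabla f)$ for a coefficient $b$, and that \eqref{local} holds. Then an immersed extension carries independent $d$-dimensional Brownian motions $W^1,\dots,W^N$ and continuous adapted processes $X^1,\dots,X^N$ with
\begin{equation}\label{particles}
dX_t^j=b_t(X_t^j)\,dt+a_t^{1/2}(X^j_t)\,dW_t^j,\qquad\mu_t=\frac1N\sum_{j=1}^N\delta_{X_t^j}\quad\text{for all $t$, a.s.}
\end{equation}
\end{theorem}

\begin{proof}
1) By Proposition \ref{rigid} with $\alpha_t=a_t\mu_t$, and because $a\neq0$, we have a.e.\ that $\mu_t(\{x\})=\theta$ for $\mu_t$-almost all $x$. Such a measure consists of exactly $1/\theta$ atoms of mass $\theta$. The empirical measures of $N$ points form a closed subset of $\M$, and $\mu$ is continuous. This proves 1).

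The family $(\mu_t(\omega))_{t\le T}$ is tight, and its members have atoms of mass at least $1/N$. So it is supported in one ball, which depends on $\omega$. Under the assumptions of 2), \eqref{global} therefore holds a.s.

2) We first construct a common noise. Let $x_t=(x^1_t,\dots,x^N_t)$ list the points of $\mu_t$ in lexicographic order. This is a Borel function of $\mu_t$, hence predictable. Put $\sigma:=a^{1/2}$ and
\[
v_t^f:=\tfrac1N\big(\sigma_t(x^i_t)\nabla f(x_t^i)\big)_{i\le N}\in\R^{Nd},\qquad\text{so that}\qquad d\langle M^f,M^g\rangle_t=v^f_t\cdot v^g_t\,dt .
\]
Take a sequence $(f_k)$ which is $C^1$-dense in $\D$. The Gram--Schmidt procedure gives predictable orthogonal vectors $u^k=\sum_{l\le k}c^{kl}v^{f_l}$ of length $0$ or $1$, whose span contains every $v^f$. The vector stochastic integrals $m^k:=\int\sum_{l\le k}c^{kl}\,dM^{f_l}$ satisfy $d\langle m^k,m^l\rangle=u^k\cdot u^l\,dt$ and $d\langle M^f,m^k\rangle=v^f\cdot u^k\,dt$. Adjoin an independent $Nd$-dimensional Brownian motion $B'$ and set
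\[
B:=\sum_k\int u^k\,dm^k+\int\Big(\mathrm{Id}-\sum_ku^k(u^k)^\top\Big)\,dB' .
\]
The series converges in $L^2$ because $\sum_k|u^k|^2\le Nd$. By L\'evy's theorem, $B=(B^1,\dots,B^N)$ is a Brownian motion. Moreover, $d\langle M^f,B\rangle=v^f\,dt$. So $M^f-\int v^f\cdot dB$ has zero bracket and vanishes.

We next lift $\mu$ to $\R^{Nd}$. Let $\mathbf L_t$ be the sum of the operators $L_t$ acting on each of the $N$ variables. We have shown that
\begin{equation}\label{sym}
d\,G(x_t)=(\mathbf L_tG)(x_t)\,dt+\sum_i\nabla_iG(x_t)^\top\sigma_t(x_t^i)\,dB_t^i
\end{equation}
for the functions $G(y)=N^{-1}\sum_if(y^i)$ with $f\in\D$. By It\^o's formula and the chain rule, \eqref{sym} also holds for polynomials in such functions. By inclusion--exclusion, these include the symmetrisation of every product $f_1(y^1)\cdots f_N(y^N)$ with $f_j\in\D$. A $C^2$-approximation as in Lemma \ref{two} extends \eqref{sym} to the symmetrisation $G$ of any $F\in C_c^\infty(\R^{Nd})$. For this $G$, we have $G(x_t)=\hat\mu_t(F)$, where
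\[
\hat\mu_t:=\frac1{N!}\sum_\pi\delta_{(x_t^{\pi(1)},\dots,x_t^{\pi(N)})}
\]
and $\pi$ runs through all permutations. In particular, $\hat\mu$ is continuous.

Put $\hat b_t(y):=(b_t(y^j))_{j\le N}$, and let $\hat\gamma_t(y)$ be the block matrix whose $(j,i)$-block is $\sigma_t(y^j)1_{\{y^j=x_t^i\}}$. When the $x^i_t$ are distinct, which is the case a.e., $\hat\gamma\hat\gamma^\top$ is on the support of $\hat\mu_t$ block diagonal with the blocks $a_t(y^j)$. Also, the last term in \eqref{sym} is then $\hat\mu_t(\nabla F^\top\hat\gamma_t)\,dB_t$. Since $(\mathbf L_tG)(x_t)=\hat\mu_t(\mathbf L_tF)$, the process $\hat\mu$ solves \eqref{sfp} on $\R^{Nd}$ with the coefficients $(\hat b,0,\hat\gamma)$. It satisfies \eqref{global} a.s.

Theorem \ref{main} now gives a process $(X^1,\dots,X^N)$ with conditional law process $\hat\mu$ which satisfies the differential equations in \eqref{particles} with
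\[
W^j:=\sum_i\int1_{\{X_t^j=x_t^i\}}\,dB^i_t .
\]
For each $t$, the vector $X_t$ is a.s.\ a permutation of $x_t$. With continuity, this gives the formula for $\mu$ in \eqref{particles}. It also shows that $(1_{\{X^j_t=x^i_t\}})_{j,i}$ is a.e.\ a permutation matrix. So the $W^j$ are independent Brownian motions by L\'evy's theorem.
\end{proof}

\begin{remark}
1) Conversely, It\^o's formula shows that \eqref{particles} defines a solution with $\theta=1/N$; this is the computation in \cite{De}. For Borel coefficients $b(t,x,\mu_t)$ and $a(t,x,\mu_t)\ne0$, the laws of solutions of \eqref{dk} satisfying \eqref{local} are therefore exactly the laws of the empirical measures of weak solutions of the particle system.

2) Identity \eqref{identity} has further consequences. If $\alpha=0$, then $q=0$. So the nonexistence result of \cite{DK} for the pure-noise equation extends from bounded to locally integrable drifts. If $\mu_t$ has no atoms, then $q_t=0$ as well. So no probability density can solve the martingale problem for $\partial_t\rho=\Delta\Phi(\rho)+\nabla\cdot(s(\rho)\zeta)$, with $\Phi(\rho)$ and $s(\rho)^2$ locally integrable, unless $s(\rho)$ vanishes almost everywhere.
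\end{remark}

\section{Connections to the earlier superposition principles}

If $\Omega$ is a single point and $\gamma=0$, then Theorem \ref{main} is the deterministic principle. For $V=\log(1+|x|^2)$, we have
\[
|LV|+\nabla V^\top a\nabla V\le C\,\frac{\tr a+|b\cdot x|}{1+|x|^2},
\]
and integrability of the right-hand side is the condition of \cite{BRS}. Thus common noise requires no more than the deterministic hypothesis, imposed path by path.

Under \eqref{lsz}, Theorem \ref{main} gives the theorem of \cite{LSZ} on passing from \eqref{sfp} to \eqref{sde}. This includes the compatibility property required there: as the extension is immersed and $W$ is private, $\G_t$ and $\F_T\vee\sigma(W)$ are conditionally independent given $\F_t\vee\sigma(W_s,s\le t)$.

A main use of that theorem is a conditional version of the mimicking theorems of Gy\"ongy \cite{Gy} and Brunick/Shreve \cite{BS}. The moment assumption can now be removed there too.

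\begin{proposition}
On an immersed extension with a private Brownian motion $W'$, let $dY=\beta\,dt+s\,dW'+g\,dB$ with $\mathbb G$-predictable integrands. Put $h:=|\beta|+|s|^2+|g|^2$ and suppose that $\tE[\int_0^Th_t\,dt\,|\,\F_T]<\infty$ a.s. Then there are coefficients $b,\sigma,\gamma$ such that $b_t(Y_t)$, $a_t(Y_t)$, $\gamma_t(Y_t)$ are the conditional expectations of $\beta$, $ss^\top+gg^\top$, $g$ under $\tP\otimes dt$, given $\cP$ and $Y$. On some immersed extension with a private Brownian motion, \eqref{sde} has a solution with the same conditional law process as $Y$.
\end{proposition}

\begin{proof}
By Lemma \ref{fub} and monotone convergence, $\int_0^T\bar h_t\,dt<\infty$ a.s. So $h$ is integrable up to each of the $\mathbb F$-stopping times at which $\int\bar h\,dt$ reaches a level $M$. The conditional expectations therefore exist, and they are given by coefficients $b,a,\gamma$. By Jensen's inequality, we can choose these with $a\ge\gamma\gamma^\top$, and we set $\sigma:=(a-\gamma\gamma^\top)^{1/2}$. Let $\nu$ be the conditional law process of $Y$. Then $\nu(|b|+\tr a)\le\bar h$, so \eqref{global} holds a.s. By Lemma \ref{fub}, applied to the stopped It\^o formula for $f(Y)$, and by the tower property, $\nu$ solves \eqref{sfp}. Theorem \ref{main} gives the result.
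\end{proof}

\section{An example with a singular interaction}

Take $d=2$, $a=\mathrm{Id}$ and $\theta\in(0,1)$. The Keller--Segel interaction of strength $\chi>0$ is
\[
b_t(x)=-\chi\int_{\{y\neq x\}}\frac{x-y}{|x-y|^2}\,\mu_t(dy).
\]
This need not be $\mu_t$-integrable. We therefore use the customary symmetrised form
\[
R_tf:=-\frac\chi2\iint_{\{x\ne y\}}\frac{(x-y)\cdot\big(\nabla f(x)-\nabla f(y)\big)}{|x-y|^2}\,\mu_t(dx)\,\mu_t(dy),
\]
which is defined for every probability measure. The integrand is bounded by $C\|f\|_{C^2}$, so $R_t$ is of lower order by dominated convergence.

\begin{proposition}
The Dean--Kawasaki equation with this interaction has no solution unless $\theta=1/N$ and $\mu_0$ is an empirical measure of $N$ points. If $\chi\ge2$, it has no solution for any $\theta\in(0,1)$, any $\mu_0$ and any $T>0$.
\end{proposition}

\begin{proof}
The first statement is part 1) of Theorem \ref{dkthm}. Let $\mu$ be a solution, so that $N\ge2$. The radius of the support of $\mu_t$ is continuous and adapted. By localisation, we may thus use polynomials as test functions. The functional $R_t$ vanishes on linear functions. As the $N$ points are a.e.\ distinct, we have $R_t|x|^2=-\chi(1-1/N)$ a.e. It\^o's formula shows that $Z:=N\big(\mu(|x|^2)-|\mu(x)|^2\big)\ge0$ satisfies
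\begin{equation}\label{besq}
dZ_t=(N-1)(2-\chi)\,dt+dU_t,\qquad d\langle U\rangle_t=4Z_t\,dt,
\end{equation}
for a continuous local martingale $U$.

Now let $\chi\ge2$ and $s:=T/2$. For $\lambda>0$, put $l_t:=\lambda/(1+2\lambda(s-t))$. Since $l'=2l^2$, the process $e^{-l_tZ_t}$ is a bounded submartingale on $[0,s]$. Letting $\lambda\to\infty$ gives $P[Z_s=0]\ge E[e^{-Z_0/T}]>0$. By \eqref{besq}, $Z$ is a nonnegative local supermartingale, so it stays at $0$ once it gets there. With positive probability, $\mu_t$ is then a Dirac mass for all $t\in[T/2,T]$. This contradicts part 1) of Theorem \ref{dkthm}.
\end{proof}

\begin{remark}
For the particle system, \eqref{besq} is known; see Fournier/Jourdain \cite{FJ}, who also construct solutions for small $\chi$. Take $N=2$ and $0<\chi<1$. Then $Z$ is a squared Bessel process of dimension $2-\chi\in(1,2)$, and $\mu_t(|b_t|)$ is a.e.\ a constant multiple of $Z_t^{-1/2}$. So \eqref{local} holds, and part 2) of Theorem \ref{dkthm} applies to every solution. But $Z$ hits $0$ in $(0,T]$ with positive probability, whereas two independent planar Brownian motions never meet at positive times. These solutions therefore cannot be obtained from the free equation by a change of measure.
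\end{remark}

\end{document}
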